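\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\subhead}[1]{\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem\ #1}}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
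\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{A Short Proof of Kumar's Theorem on the Cachazo-Douglas-Seiberg-Witten Algebra of a Symmetric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\fg$ be a complex semisimple Lie algebra with Killing form $\ip{\ ,\ }$, and let $\sigma$ be an automorphism of $\fg$ of order two. Write $\fg=\fk\oplus\fp$, where $\sigma=1$ on $\fk$ and $\sigma=-1$ on $\fp$. We assume either that $\fg$ is simple, or that $\fg=\fs\oplus\fs$ with $\fs$ simple and $\sigma$ the flip (the \emph{diagonal case}).

Consider the bigraded algebra
\[
R:=\wedge(\fp\oplus\fp)=\bigoplus_{p,q}R^{p,q},\qquad R^{p,q}=\wedge^p\fp\otimes\wedge^q\fp .
\]
For dual bases $\{e_i\}$, $\{f_i\}$ of $\fp$ and $x\in\fk$, put
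\[
S:=\sum_i e_i\otimes f_i,\qquad c_3(x):=\sum_i[x,e_i]\otimes f_i,\qquad c(x):=\sum_i[x,e_i]\wedge f_i .
\]
Thus $S$ and $c_3(x)$ lie in $R^{1,1}$, and $c(x)$ lies in $\wedge^2\fp$. Let $J\subset R$ be the ideal generated by $c(x)\otimes1$, $1\otimes c(x)$ and $c_3(x)$ for all $x\in\fk$, and set
\[
A:=R/J .
\]
The element $S$ belongs to the subalgebra $A^{\fk}$ of $\fk$-invariants. For simple $\fg$, a different invariant form would only rescale $S$, $c$ and $c_3$.

The algebra $A^\fk$ first appeared in supersymmetric gauge theory, in connection with the following statement.

\begin{conjecture}[{[CDSW]}]
In the diagonal case $S$ generates $A^\fk$, and $S^n=0$ exactly when $n$ is at least the dual Coxeter number of $\fs$.
\end{conjecture}

The classical types were treated in [CDSW], [W] and [E], the type $G_2$ by Etingof-Kac [EK], and the exceptional types by Cederwall-Ferretti [CF]. Kumar proved uniformly that $S$ generates $A^\fk$, first in the diagonal case [K2] and then for simple $\fg$ and irreducible $\fp$ [K3, Theorem 4.8]. We give a short algebraic proof of both of his theorems. It does not use the irreducibility of $\fp$.

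\begin{theorem}\label{intro}
Let $\sigma$ be any involution of a simple Lie algebra $\fg$, or let $(\fg,\sigma)$ be in the diagonal case. Then $A^\fk=\bc[S]$.
\end{theorem}

The proof in [K3] is topological. It realizes the invariants of a larger quotient of $R$ as the cohomology of a subvariety of a twisted affine Grassmannian, by means of the Garland-Lepowsky theorem and the Belkale-Kumar product. It then finds generators for the cohomology of that Grassmannian, using loop groups, Cartan's theorem on homogeneous spaces, the Hirsch lemma and explicit cocycles, and follows each generator into $A^\fk$. We use no cohomology, and we need no generators for any larger algebra. Our inputs are the basic properties of affine root systems, the Harish-Chandra isomorphism, and the braid relations for divided differences.

The argument is as follows. Let $U(\fk)$ act on $R$ through the first copy of $\fp$ only. Then $x\in\fk$ acts as a derivation and sends $S$ to $c_3(x)$. We show that, modulo $J$, every invariant of bidegree $(p,p)$ with $p\geq1$ is obtained from $S^p$ by an element of $U(\fk)$ \emph{of degree less than $2p$}. When fewer than $2p$ derivations are distributed over the $p$ factors of $S^p$, some factor receives at most one, and so it is either $S$ or some $c_3(x)$. The invariant is therefore divisible by $S$ in $A$, and induction finishes the proof. The degree bound is Theorem \ref{center}. It comes from polynomial interpolation on an orbit of the affine Weyl group.

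Several ingredients are known. The two lemmas of Section 2 are due to Kostant [Ko2] in the diagonal case, and they are contained in results of Panyushev [P], Han, and Cellini-Frajria-Papi [CFP] in general (see [FP] for an account). We prove them directly, the second by the weight argument of [Ko1] and [GL]. The interpretation of invariants as operators on $\wedge^p\fp$ is taken from [EK], and higher invariant polynomials play a central role in [E], [K2] and [CF]. The functions $f_w$ of Section 3 are, up to normalization, specializations of those of Kostant-Kumar [KK], and related polynomial descriptions of affine Schubert calculus appear in [BF] and [KS]. What is new here, as far as we know, is Theorem \ref{center} and its combination with the Leibniz rule. We do not address the order of nilpotency of $S$.

All $\fk$-modules below are completely reducible, since $\fk$ is reductive and its center acts semisimply on $\fg$.

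\section{Preliminaries and Notation}

\subhead{The affine root system.}\label{roots}
Fix a triangular decomposition $\fk=\fn^-\oplus\fh\oplus\fn$, with Weyl group $W$ and half sum of positive roots $\rho$. Let $E\subset\fh^*$ be the real span of the weights of $\fg$. The Killing form makes $E$ a Euclidean space. Extend its form $(\ ,\ )$ to $E\oplus\br\delta\oplus\br\Lambda$ by
\[
|x+m\delta+k\Lambda|^2=|x|^2+2mk\qquad(x\in E).
\]
Put $\fg_i=\fk$ for even $i$ and $\fg_i=\fp$ for odd $i$. If $y\in\fg_i$ has weight $\alpha$, give $y\otimes t^i$ the weight $\alpha+i\delta$. The \emph{positive roots} are the negatives of the weights of
\[
\hat{\fn}^-:=\fn^-\oplus\bigoplus_{i<0}\fg_i\otimes t^i,
\]
counted with their multiplicities. They are the positive roots of an affine Kac-Moody algebra [Ka, Theorems 7.4 and 8.5]. We use the following standard facts; see [Ka, Chapter 3, \S\S6.5--6.6, Proposition 8.6] and [K1, \S1.3].

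\begin{itemize}
\item[(a)] The simple roots $\alpha_i$ are the simple roots of $\fk$ together with the elements $\delta-\mu$, where $\mu$ is a highest weight of $\fp$. They are linearly independent, have multiplicity one, and satisfy $|\alpha_i|^2>0$.

\item[(b)] The reflections $s_i$ in the $\alpha_i$ generate a Coxeter group $\cw\supset W$, with length function $\ell$. Each $s_i$ permutes the positive roots other than $\alpha_i$, preserving multiplicities. We have $\ell(s_iw)>\ell(w)$ if and only if $w^{-1}\alpha_i$ is positive. If $s_i\hrho=\hrho-\alpha_i$ for all $i$, then $\hrho-w\hrho$ is a sum of $\ell(w)$ distinct positive roots.

\item[(c)] Define an affine action of $\cw$ on $E$ by
\[
w(x+\tfrac14\Lambda)\equiv w\cdot x+\tfrac14\Lambda\pmod{\br\delta}.
\]
It extends the linear action of $W$, and $s_i$ acts as the reflection in the zero set of $a_i(x):=(\alpha_i,x+\frac14\Lambda)$. In this way $\cw$ is an irreducible affine reflection group, acting simply transitively on its alcoves, with fundamental alcove $\{x: a_i(x)>0\text{ for all }i\}$. In particular, its translations form a normal subgroup $L$, which is a lattice spanning $E$, and its linear parts act irreducibly on $E$.
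\end{itemize}

\subhead{The Casimir operator on $\wedge\fp$.}
Let $\{x_a\}$, $\{x^a\}$ be dual bases of $\fk$ for $\ip{\ ,\ }$, and let $\Omega:=\sum_ax_ax^a\in U(\fk)$. It acts on the irreducible module of highest weight $\lambda$ by $|\lambda+\rho|^2-|\rho|^2$. We extend $\ip{\ ,\ }$ to $\wedge^p\fp$ by determinants.

\begin{lemma}\label{casimir}
The image of $\Omega-\frac p2$ on $\wedge^p\fp$ lies in the ideal of $\wedge\fp$ generated by $c(\fk)$.
\end{lemma}

\begin{proof}
Let $y,z,u,v\in\fp$. Since $\ad y$ and $\ad z$ interchange $\fk$ and $\fp$,
\[
\ip{\Omega y,z}=\sum_a\ip{[z,[y,x^a]],x_a}=\tr_\fk(\ad z\,\ad y)=\tfrac12\ip{y,z}.
\]
So $\Omega=\frac12$ on $\fp$. Next, by invariance and the Jacobi identity,
\begin{align*}
\sum_a\ip{[x_a,y]\wedge[x^a,z],\,u\wedge v}
&=\ip{[y,u],[z,v]}-\ip{[y,v],[z,u]}\\
&=\ip{[y,z],[u,v]}.
\end{align*}
As $\ip{c(x),u\wedge v}=-2\ip{x,[u,v]}$, this says that
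\[
\sum_a[x_a,y]\wedge[x^a,z]=-\tfrac12c([y,z]).
\]
Now apply $\Omega$ to $y_1\wedge\dots\wedge y_p$. The terms in which $x_a$ and $x^a$ act on the same factor add up to $\frac p2\,y_1\wedge\dots\wedge y_p$. The terms in which they act on a given pair of factors $y_i,y_j$ add up to a multiple of $c([y_i,y_j])$.
\end{proof}

Define
\[
M_p:=\operatorname{Ker}\bigl(\Omega-\tfrac p2\bigr)\subset\wedge^p\fp,\qquad \hrho:=\rho+\tfrac14\Lambda .
\]
Every highest weight $\lambda$ of $M_p$ satisfies
\begin{equation}\label{sphere}
|\lambda+\rho|^2=|\rho|^2+\tfrac p2,\qquad\text{that is,}\qquad|\hrho+\lambda-p\delta|^2=|\hrho|^2 .
\end{equation}
Since $M_1=\fp$, this gives $2(\hrho,\alpha_i)=|\alpha_i|^2$ for the simple roots $\alpha_i=\delta-\mu$. The same equality holds for the simple roots of $\fk$. Hence $s_i\hrho=\hrho-\alpha_i$ and $a_i(\rho)=(\hrho,\alpha_i)>0$ for all $i$.

\begin{lemma}\label{weights}
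The $\fk$-module $M_p$ is multiplicity free. For each of its highest weights $\lambda$ there is $w\in\cw$ such that $\lambda+\rho=w\cdot\rho$, $\ell(w)=p$, and $\ell(s_iw)>\ell(w)$ for all $s_i\in W$.
\end{lemma}

\begin{proof}
Let $m(\nu)$ be the multiplicity of the weight $\nu-\hrho$ in $\wedge\hat{\fn}^-$, so that
\[
\sum_\nu m(\nu)e^\nu=e^{\hrho}\prod_{\beta>0}(1+e^{-\beta})^{\mult\beta}.
\]
The reflection $s_i$ fixes $e^{\hrho}(1+e^{-\alpha_i})$ and permutes the other factors. Thus $m$ is $\cw$-invariant.

Take $\nu:=\hrho+\lambda-p\delta$. Then $\nu-\hrho$ is a weight of $\wedge^p(\fp\otimes t^{-1})\subset\wedge^p\hat{\fn}^-$, so $m(\nu)>0$. Every element of $\cw\nu$ therefore has the form $\hrho-\gamma$ with $\gamma=\sum n_i\alpha_i$, $n_i\in\bz_{\geq0}$. Choose one with $\sum n_i$ minimal. Then $(\alpha_i,\hrho-\gamma)\geq0$ for all $i$, since otherwise $s_i$ would lower $\sum n_i$. By \eqref{sphere},
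\[
0=|\hrho|^2-|\hrho-\gamma|^2=(\gamma,\hrho)+(\gamma,\hrho-\gamma),
\]
which forces $\gamma=0$.

So $\nu=w\hrho$ for some $w$, whence $\lambda+\rho=w\cdot\rho$. Also $m(\nu)=m(\hrho)=1$, so $\lambda$ occurs only once in $M_p$. By \ref{roots}(b) the weight $\nu-\hrho$ occurs in $\wedge^{\ell(w)}\hat{\fn}^-$, and so $\ell(w)=p$. Finally, if $\alpha_i$ is a simple root of $\fk$, then $(\hrho,w^{-1}\alpha_i)=(\lambda+\rho,\alpha_i)>0$. Hence $w^{-1}\alpha_i$ is positive.
\end{proof}

\section{Algebraic identification of $\End_{\fk}(M_p)$}

Let $U_n(\fk)\subset U(\fk)$ be the span of the products of at most $n$ elements of $\fk$. This section proves the degree bound on which everything rests.

\begin{theorem}\label{center}
For $p\geq1$, every $\fk$-endomorphism of $M_p$ is the action of a central element $z$ of $U(\fk)$ lying in $U_{2p-1}(\fk)$.
\end{theorem}

We first construct functions which separate the points of the orbit $\co:=\cw\cdot\rho$. As $\rho$ lies in the fundamental alcove, the map $w\mapsto w\cdot\rho$ is a bijection $\cw\to\co$, and no $a_i$ vanishes at a point of $\co$. For $f:\co\to\br$ put
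\[
\partial_if:=\frac{f-f\circ s_i}{a_i}.
\]
These operators satisfy $\partial_i^2=0$ and the braid relations of $\cw$. Indeed, a braid relation involves only a finite dihedral group. That group fixes a point of $E$, and on each of its orbits $f$ agrees with a polynomial, so the classical relation for polynomials [BGG] applies.

We may therefore define $\partial_v:=\partial_{i_n}\cdots\partial_{i_1}$ for any reduced expression $v=s_{i_1}\cdots s_{i_n}$. Then $\partial_v\partial_i=\partial_{s_iv}$ if $\ell(s_iv)>\ell(v)$, and $\partial_v\partial_i=0$ otherwise. Expanding the product gives
\[
(\partial_vf)(\rho)=b_v\,f(v\cdot\rho)+\sum_{\ell(u)<\ell(v)}b_{v,u}\,f(u\cdot\rho),
\]
with constants $b_v\neq0$ and $b_{v,u}$ independent of $f$. This system is triangular, so the numbers $(\partial_vf)(\rho)$ can be prescribed arbitrarily and they determine $f$. Let $f_w$ be the function with $(\partial_vf_w)(\rho)=\delta_{v,w}$ for all $v$. By triangularity,
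\begin{equation}\label{values}
f_w(w\cdot\rho)\neq0,\qquad f_w(v\cdot\rho)=0\quad\text{if }v\neq w\text{ and }\ell(v)\leq\ell(w).
\end{equation}
By uniqueness, $f_e=1$ and
\begin{equation}\label{recursion}
\partial_if_w=\begin{cases}f_{s_iw}&\text{if }\ell(s_iw)<\ell(w),\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\cp_n$ be the space of real polynomials of degree at most $n$ on $E$, with $\cp_{-1}=0$, and let $Q(x):=|x|^2$. A polynomial vanishing on $\rho+L\subset\co$ is zero, so we may regard polynomials as functions on $\co$.

\begin{proposition}\label{degree}
If $\ell(w)=p$, then $f_w\in\br Q^p+\cp_{2p-1}$.
\end{proposition}

\begin{proof}
We use induction on $p$, the case $p=0$ being clear. Let $p\geq1$, and put $f:=f_w$ and
\[
\cv:=Q^{p-1}\cp_1+\cp_{2p-2}\subset\cp_{2p-1}.
\]
By \eqref{recursion} and the induction hypothesis, $f-f\circ s_i=a_i\,\partial_if$ lies in $\cv$ for every $i$. The space $\cv$ is $\cw$-stable, because an isometry changes $Q$ by an element of $\cp_1$. Since $f-f\circ uv=(f-f\circ v)+(f-f\circ u)\circ v$, we get
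\begin{equation}\label{difference}
f-f\circ v\in\cv\qquad\text{for all }v\in\cw .
\end{equation}

We claim that $f\in\cp_{2p}$. Applying \eqref{difference} to translations, we see that all finite differences of $f$ of order $2p+1$ along $L$ vanish. By Newton's interpolation formula, $f$ agrees on $\rho+L$ with some $F\in\cp_{2p}$. Put $g:=f-F$. For every $v\in\cw$ the function $g-g\circ v$ is a polynomial. For $v\in L$ it vanishes on $\rho+L$, hence identically, so $g$ is $L$-periodic. As $L$ is normal, the polynomial $g-g\circ s_i$ is then $L$-periodic, hence constant. It changes sign under $s_i$, so it is zero. Thus $g$ is $\cw$-invariant, and $g=g(\rho)=0$. This proves the claim.

Let $\phi$ be the homogeneous part of $f$ of degree $2p$. For $\tau\in L$, the part of $f(x+\tau)-f(x)$ of degree $2p-1$ is the derivative of $\phi$ along $\tau$. By \eqref{difference} this derivative is divisible by $Q^{p-1}$. Since $L$ spans $E$, Euler's identity gives $\phi=Q^{p-1}Q'$ for some quadratic form $Q'$. Again by \eqref{difference}, $\phi$ is invariant under the linear parts of $\cw$, and hence so is $Q'$. They act irreducibly, so $Q'\in\br Q$.
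\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
By Lemma \ref{weights}, $\End_\fk(M_p)$ is spanned by the projections onto the irreducible summands. Fix a highest weight $\lambda$ of $M_p$, and let $w$ be as in that lemma. By \eqref{recursion}, $f_w$ is $W$-invariant. By \eqref{values}, among the highest weights $\lambda'$ of $M_p$ only $\lambda'=\lambda$ has $f_w(\lambda'+\rho)\neq0$.

Write $f_w=bQ^p+g$ with $b\in\br$ and $g\in\cp_{2p-1}$. By \eqref{sphere}, the $W$-invariant polynomial
\[
f:=b\bigl(|\rho|^2+\tfrac p2\bigr)^p+g\ \in\ \cp_{2p-1}
\]
takes the same values as $f_w$ at all the points $\lambda'+\rho$. The Harish-Chandra isomorphism is an isomorphism of filtered algebras [D, \S7.4]: for a $W$-invariant polynomial $f$ of degree at most $n$, there is a central $z\in U_n(\fk)$ acting by $f(\lambda'+\rho)$ on the irreducible module of highest weight $\lambda'$, for every $\lambda'$. For our $f$ we have $z\in U_{2p-1}(\fk)$, and $z$ acts on $M_p$ as a nonzero multiple of the projection attached to $\lambda$.
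\end{proof}

\section{Structure of the Algebra $A^{\fk}$}

For $u\in U(\fk)$, let $u^{(1)}$ and $u^{(2)}$ denote its actions on the first and second factors of $R=\wedge\fp\otimes\wedge\fp$. For $x\in\fk$, the operator $x^{(1)}$ is a derivation of $R$, and
\begin{equation}\label{key}
x^{(1)}S=c_3(x)\in J .
\end{equation}
Use the form $\ip{\ ,\ }$ to identify $R^{p,q}$ with $\Hom(\wedge^q\fp,\wedge^p\fp)$. Then the invariants are the $\fk$-module maps, and
\[
u^{(1)}T=u\circ T,\qquad\Omega^{(2)}T=T\circ\Omega,\qquad S^p=\pm\,p!\,\mathrm{id}_{\wedge^p\fp}.
\]
We now prove Theorem \ref{intro}, in the following form.

\begin{theorem}\label{main}
We have $(A^{p,q})^\fk=0$ for $p\neq q$, and $(A^{p,p})^\fk=\bc S^p$ for all $p\geq0$.
\end{theorem}

\begin{proof}
By complete reducibility, every element of $(A^{p,q})^\fk$ is the class of an invariant $T\in R^{p,q}$. Then $\Omega^{(1)}T=\Omega^{(2)}T$. By Lemma \ref{casimir}, the left side is congruent to $\frac p2T$ modulo $J$ and the right side to $\frac q2T$. Hence $T\in J$ if $p\neq q$.

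Now let $p=q\geq1$. Since $T$ commutes with $\Omega$, it preserves $M_p$. By Theorem \ref{center}, it agrees on $M_p$ with a central element $z\in U_{2p-1}(\fk)$. The operator $T-z$ on $\wedge^p\fp$ kills $M_p$ and preserves the other eigenspaces of $\Omega$, so its image lies in that of $\Omega-\frac p2$. By Lemma \ref{casimir} it is therefore an element of $J$, that is,
\[
T\equiv\pm\frac1{p!}\,z^{(1)}S^p\pmod J .
\]

For $y_1,\dots,y_n\in\fk$, the Leibniz rule gives
\[
(y_1\cdots y_n)^{(1)}S^p=\sum_{N_1\sqcup\dots\sqcup N_p=\{1,\dots,n\}}\bigl(y_{N_1}^{(1)}S\bigr)\cdots\bigl(y_{N_p}^{(1)}S\bigr),
\]
where $y_N$ is the product of the $y_k$, $k\in N$, in increasing order of $k$, and $y_\emptyset=1$. If $n<2p$, then in each term some $N_j$ has at most one element. The corresponding factor either equals $S$ or, by \eqref{key}, lies in $J$. Consequently $T\in J+S\,R^{p-1,p-1}$, and so
\[
(A^{p,p})^\fk\subset S\,A^{p-1,p-1}.
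\]
The projection of $A$ onto its invariants commutes with multiplication by $S$. Applying it, we obtain $(A^{p,p})^\fk=S\,(A^{p-1,p-1})^\fk$. As $A^{0,0}=\bc$, the theorem follows by induction on $p$.
\end{proof}

\begin{remark}
(i) Let $\fg$ be any semisimple Lie algebra with an involution for which $\fp$ is irreducible. Exactly one minimal $\sigma$-stable ideal of $\fg$ meets $\fp$ nontrivially, and it is either simple or of diagonal type. The other minimal $\sigma$-stable ideals lie in $\fk$ and act by zero on $\fp$. So $A^\fk=\bc[S]$ here too, as anticipated in [K3, Remark 4.9].

(ii) The same remark in [K3] states that $\fp$ has to be irreducible, because its summands would give independent invariants of degree two. For simple $\fg$ this obstruction does not arise. In the reducible (Hermitian) case we have $\fp=\fp^+\oplus\fp^-$, and $(R^{1,1})^\fk$ is spanned by the two projections $S_+$ and $S_-$. But $S_+-S_-=c_3(x)$ for a central element $x$ of $\fk$, so they coincide in $A$.
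\end{remark}

\begin{thebibliography}{CDSW}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, Schubert cells and cohomology of the spaces $G/P$, \emph{Russian Math. Surveys} {\bf 28} (1973), no.~3, 1--26.

\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, Equivariant Satake category and Kostant-Whittaker reduction, \emph{Mosc. Math. J.} {\bf 8} (2008), 39--72.

\bibitem[CDSW]{CDSW} F. Cachazo, M.~R. Douglas, N. Seiberg and E. Witten, Chiral rings and anomalies in supersymmetric gauge theory, \emph{JHEP} {\bf 12} (2002), 071.

\bibitem[CF]{CF} M. Cederwall and G. Ferretti, The chiral ring of $D=4$, $\mathcal N=1$ SYM with exceptional gauge groups, \emph{Fortschr. Phys.} {\bf 72} (2024), no.~5; arXiv:2311.12119.

\bibitem[CFP]{CFP} P. Cellini, P. M\"oseneder Frajria and P. Papi, Abelian subalgebras in $\bz_2$-graded Lie algebras and affine Weyl groups, arXiv:math/0311406.

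\bibitem[D]{D} J. Dixmier, \emph{Enveloping Algebras}, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

\bibitem[E]{E} P. Etingof, On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras, II, arXiv:math/0312452.

\bibitem[EK]{EK} P. Etingof and V. Kac, On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras, arXiv:math/0305175.

\bibitem[FP]{FP} P. M\"oseneder Frajria and P. Papi, Casimir operators, abelian subspaces and $\mathfrak u$-cohomology, arXiv:0705.2096.

\bibitem[GL]{GL} H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald-Kac formulas, \emph{Invent. Math.} {\bf 34} (1976), 37--76.

\bibitem[Ka]{Ka} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KS]{KS} M. Kashiwara and M. Shimozono, Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials, arXiv:math/0601563.

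\bibitem[Ko1]{Ko1} B. Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, \emph{Ann. of Math.} {\bf 74} (1961), 329--387.

\bibitem[Ko2]{Ko2} B. Kostant, Eigenvalues of a Laplacian and commutative Lie subalgebras, \emph{Topology} {\bf 3} (1965), suppl.~2, 147--159.

\bibitem[KK]{KK} B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$, \emph{Adv. Math.} {\bf 62} (1986), 187--237.

\bibitem[K1]{K1} S. Kumar, \emph{Kac-Moody Groups, their Flag Varieties and Representation Theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[K2]{K2} S. Kumar, On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras, \emph{J. Amer. Math. Soc.} {\bf 21} (2008), 797--808.

\bibitem[K3]{K3} S. Kumar, A generalization of Cachazo-Douglas-Seiberg-Witten conjecture for symmetric spaces, arXiv:0806.0111.

\bibitem[P]{P} D. Panyushev, Isotropy representations, eigenvalues of a Casimir element, and commutative Lie subalgebras, \emph{J. London Math. Soc.} {\bf 64} (2001), 61--80.

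\bibitem[W]{W} E. Witten, Chiral ring of $Sp(N)$ and $SO(N)$ supersymmetric gauge theory in four dimensions, arXiv:hep-th/0302194.

\end{thebibliography}

\end{document}
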